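\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\twotwo}{\mathbf{2}+\mathbf{2}}
\newcommand{\threeone}{\mathbf{3}+\mathbf{1}}
\DeclareMathOperator\des{des}
\DeclareMathOperator\pk{pk}

\title{Arrow encodings and the Neggers--Stanley conjecture\\ for unit interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that the Neggers--Stanley conjecture fails for naturally labeled unit interval orders, and hence for interval orders and for $(\threeone)$-free posets. This follows from a complete description of the polynomials that arise as scaling limits of descent polynomials near the origin. Up to a power of the variable, they are exactly the polynomials with positive log-concave coefficients, and each of them already arises from unit interval orders. In this sense, the log-concavity conjectured by Brenti is the strongest property that descent polynomials could have.

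The proof uses arrays that resemble Elizalde's arrow encodings of standard Young tableaux. We construct unit interval orders whose dominant order-preserving maps are described by arrays of arrows, subject only to matching and ballot conditions that we can prescribe. The same construction shows that Stembridge's conjecture on peak polynomials fails for unit interval orders.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a poset with $p\ge1$ elements, labeled $1,2,\dots,p$ so that labels increase along chains. Such a labeling is called {\em natural}. A linear extension of $P$ is then a permutation $\pi_1\dots\pi_p$, and we write $\des(\pi)$ for the number of indices $i$ with $\pi_i>\pi_{i+1}$. The {\em descent polynomial}
$$W_P(t)=\sum_{\pi}t^{\des(\pi)},$$
summed over linear extensions, is the same for all natural labelings. Antichains give the Eulerian polynomials, and the products of chains $\mathbf{2}\times\mathbf{n}$ give the Narayana polynomials. Both families have only real zeros.

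In 1978, Neggers~\cite{Neg} conjectured that $W_P(t)$ always has only real zeros, and Stanley later extended the conjecture to arbitrary labelings. It was proved for disjoint unions of chains by Simion~\cite{Sim}, and for series-parallel posets by Wagner~\cite{Wag}; see Brenti's memoir~\cite{Bre} for other early cases. Recent additions are the generalized snake posets~\cite{BJ} and the zigzag posets~\cite{Ale,Tor}. In general the conjecture is false. Br\"and\'en~\cite{Bra} disproved Stanley's version, and Stembridge~\cite{Ste07} disproved that of Neggers. Their examples have width two, as do the two-row skew shapes of~\cite{skew}.

These counterexamples leave two questions. The first one is which classes of posets satisfy the conjecture. Wagner's theorem covers the posets that avoid the four-element zigzag as an induced subposet. Two other well-known classes are defined by avoiding a four-element poset: the {\em interval orders}, which avoid the disjoint union of chains $\twotwo$, and the $(\threeone)$-free posets. By a theorem of Scott and Suppes~\cite{SS}, a poset lies in both classes if and only if it is a {\em unit interval order}, meaning that there is a function $\xi:P\to\mathbb{R}$ such that
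\begin{equation}\label{eq:unit}
v<w \quad\Longleftrightarrow\quad \xi(w)-\xi(v)\ge1.
\end{equation}
To our knowledge, the conjecture of Neggers was undecided for all three classes. There are reasons to expect it to hold. The polynomial counting chains in a $(\threeone)$-free poset has only real zeros~\cite{Sta98}, and no counterexample of width two can be an interval order (see Section~\ref{sec:width}).

The second question is what should replace real-rootedness for arbitrary posets. A sequence $c_0,\dots,c_d$ is {\em log-concave} if $c_i^2\ge c_{i-1}c_{i+1}$ for $0<i<d$.

\begin{conjecture}[Brenti~\cite{Bre}]\label{conj:brenti}
The coefficients of $W_P(t)$ form a log-concave sequence.
\end{conjecture}

Alexandersson and Jal~\cite{AJ} proved this for posets of width two, and Reiner and Welker~\cite{RW} proved unimodality for graded posets. Many properties lie between log-concavity and real-rootedness, such as the nonnegativity of larger Toeplitz minors, and one may ask whether any of them survives.

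In this paper we answer the first question for the three classes above, in the negative. We do not prove Conjecture~\ref{conj:brenti}, but we show that it is best possible in a precise sense, even for unit interval orders.

Our method has a parallel in work of Elizalde~\cite{Eli} on the symmetry of the generalized Narayana numbers, from which we borrow terminology. He encodes a standard Young tableau by arrows attached to its cells. Adjacent rows of the encoding interact only through a {\em matching} condition on the total numbers of arrows and a {\em ballot} condition on their partial sums. He uses this to modify tableaux locally. We go in the opposite direction: we choose the matching and ballot conditions first, and then build a poset that enforces them. The last step, which obtains nonreal zeros from a limit by Hurwitz's theorem, follows Br\"and\'en~\cite{Bra}, whose examples are also truncated sums of products of binomial coefficients.

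Section~\ref{sec:main} contains the statements of our results. In Section~\ref{sec:constr} we define the arrow arrays and the posets, and in Section~\ref{sec:proofs} we prove the main theorems. Section~\ref{sec:other} deals with peak polynomials and with posets of width two. We close with some questions in Section~\ref{sec:open}.

\section{Main results}\label{sec:main}

Let $\U_n$ denote the class of unit interval orders in which every chain has at most $n$ elements.

\begin{theorem}\label{thm:counter}
There exists a unit interval order $P\in\U_{16}$ such that $W_P(t)$ has a nonreal zero.
\end{theorem}

Both real-rootedness and log-concavity are preserved when a polynomial is multiplied by a positive constant or by a power of $t$, when $t$ is rescaled, and when passing to a limit. This suggests the following definition.

\begin{definition}\label{def:limit}
Let $\K$ be a class of finite nonempty posets. A Laurent polynomial $F(t)$ is a {\em scaling limit} of $\K$ if there are posets $P_j\in\K$, positive reals $\gamma_j,\eps_j$ and integers $m_j$ such that $\eps_j|P_j|\to0$ and
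\begin{equation}\label{eq:limit}
\gamma_j\,t^{-m_j}\,W_{P_j}(\eps_jt)\longrightarrow F(t)
\end{equation}
uniformly on compact subsets of $\CC\setminus\{0\}$.
\end{definition}

\begin{theorem}\label{thm:limits}
Let $F(t)=c_0+c_1t+\dots+c_dt^d$ be a real polynomial with $c_0c_d\neq0$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $F$ is a scaling limit of the class of unit interval orders;
\item $F$ is a scaling limit of the class of all finite posets;
\item the sequence $c_0,\dots,c_d$ is positive and log-concave.
\end{enumerate}
\end{theorem}

Consequently, if a property is preserved by the above operations and holds for the descent polynomials of all unit interval orders, then it holds for every polynomial with positive log-concave coefficients. Here are two concrete instances.

\begin{corollary}\label{cor:sector}
As $P$ ranges over unit interval orders,
\begin{enumerate}[label=(\alph*)]
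\item the arguments of the zeros of $W_P(t)$ are dense in $[0,2\pi]$;
\item some $W_P(t)=\sum_i h_it^i$ satisfies $\det(h_{s+j-i})_{i,j=1}^3<0$ for some $s$.
\end{enumerate}
\end{corollary}

Our last result concerns peaks. Let $\pk(\pi)$ be the number of indices $1<i<p$ with $\pi_{i-1}<\pi_i>\pi_{i+1}$, and let $V_P(t)=\sum_\pi t^{\pk(\pi)}$, summed over linear extensions. Stembridge conjectured in~\cite{Ste97} that $V_P(t)$ has only real zeros, and he gave counterexamples in~\cite{Ste07}.

\begin{theorem}\label{thm:peaks}
There exists a naturally labeled unit interval order $P\in\U_{16}$ such that $V_P(t)$ has a nonreal zero.
\end{theorem}

\section{The construction}\label{sec:constr}

\subsection{Two basic facts about scaling limits}

For $m\ge0$, let $\Omega_P(m)$ be the number of maps $f:P\to\{0,1,\dots,m\}$ such that $v<w$ implies $f(v)\le f(w)$. By the theory of $P$-partitions~\cite[Thm.~3.15.8]{EC1}, for $|t|<1$ we have
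\begin{equation}\label{eq:E}
E_P(t):=\sum_{m\ge0}\Omega_P(m)\,t^m=\frac{W_P(t)}{(1-t)^{|P|+1}}.
\end{equation}

\begin{lemma}\label{lem:basic}
Let $\K$ be a class of finite nonempty posets.
\begin{enumerate}[label=(\alph*)]
\item Replacing $W_{P_j}$ with $E_{P_j}$ in~\eqref{eq:limit} gives an equivalent definition.
\item The set of scaling limits of $\K$ is closed under multiplication by $\gamma t^m$, for $\gamma>0$ and $m\in\mathbb{Z}$. If a sequence of scaling limits $F_i$ converges to a Laurent polynomial $F$, uniformly on compact subsets of $\CC\setminus\{0\}$, then $F$ is a scaling limit.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\eps_j|P_j|\to0$, we have $\eps_j\to0$ and $(1-\eps_jt)^{|P_j|+1}\to1$ uniformly on compact sets. This proves~(a). The first claim in~(b) is clear. For the second one, choose for each $i$ a poset $P\in\K$ and parameters $\gamma,\eps,m$ such that $\eps|P|<1/i$ and $|\gamma t^{-m}W_P(\eps t)-F_i(t)|<1/i$ on the annulus $1/i\le|t|\le i$. The resulting sequence converges to $F$.
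\end{proof}

\subsection{Arrow arrays}

Fix $k,n\ge2$. A {\em cell} is a pair $(r,c)$ with $1\le r\le k$ and $1\le c\le n$, lying in row $r$ and column $c$. An {\em arrow array} $A$ is obtained by placing either one arrow or no arrow in each cell. We write $a_r(c)$ for the number of arrows in the first $c$ cells of row $r$.

\begin{definition}\label{def:scheme}
A {\em scheme} $S$ consists of integer {\em offsets} $b_{r,c}$, for $1\le r\le k-1$ and $1\le c\le n$, and a real {\em weight} $u_{r,c}\ge0$ for each cell. An arrow array is {\em valid} for $S$ if, for all $1\le r\le k-1$, it satisfies:
\begin{itemize}
\item {\it Matching:} $a_r(n)=a_{r+1}(n)+b_{r,n}$.
\item {\it Ballot:} $a_r(c)\le a_{r+1}(c)+b_{r,c}$ for $1\le c\le n-1$.
\end{itemize}
Let $u^A$ be the product of the weights of the cells where $A$ has an arrow, and let
$$Z_S(t)=\sum_{A\text{ valid}}u^A\,t^{a_1(n)}.$$
\end{definition}

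Suppose that $k=2$, all offsets are $0$ and all weights are $1$. Then the valid arrays are Elizalde's encodings~\cite[Sec.~3.2]{Eli} of the standard Young tableaux of shape $(n+1,n+1)$, with the two forced boundary arrows removed, and $Z_S(t)$ is a Narayana polynomial. For larger $k$ our arrays are simpler than his, because the same arrows in a row are compared with both adjacent rows.

The weights and offsets give us two kinds of freedom. An array with an arrow in a cell of weight $0$ contributes nothing to $Z_S$. An offset $b_{r,c}=n$ with $c<n$ makes the corresponding Ballot inequality vacuous.

\subsection{Unit interval orders and their profiles}

Given a positive integer $N_{r,c}$ for each cell, let $P_N$ be the disjoint union of sets $B_{r,c}$ of size $N_{r,c}$, called {\em blocks}. We order $P_N$ by~\eqref{eq:unit}, where $\xi$ takes the value $c+r/k$ on $B_{r,c}$. The blocks in one column form an antichain, so $P_N\in\U_n$.

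List the cells by increasing value of $\xi$, that is, as $(1,1),(2,1),\dots,(k,1),(1,2),\dots,(k,n)$. Let $I_{r,c}$ be the union of the blocks up to and including $B_{r,c}$ in this list. The elements of $B_{r,1}$ are minimal. For $c\ge2$, the elements of $P_N$ lying below an element of $B_{r,c}$ are precisely those of $I_{r,c-1}$.

A {\em profile} of size $m$ is an array of integers $x_{r,c}$, for $1\le r\le k$ and $0\le c\le n$, such that $x_{r,0}=0$ and $x_{r,n}=m$ for all $r$, and
\begin{equation}\label{eq:profile}
0\le x_{1,1}\le x_{2,1}\le\dots\le x_{k,1}\le x_{1,2}\le\dots\le x_{k,n-1}\le m.
\end{equation}
We denote its size by $m(x)$. A profile is determined by its {\em increments} $d_{r,c}=x_{r,c}-x_{r,c-1}\ge0$. The increments in each row add up to $m(x)$, so
\begin{equation}\label{eq:sumd}
\sum_{r,c}d_{r,c}=k\,m(x).
\end{equation}
To an order-preserving map $f:P_N\to\{0,\dots,m\}$ we associate the profile of size $m$ with $x_{r,c}=\max f(I_{r,c})$ for $1\le c\le n-1$.

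Call $(r,c)$ a {\em jump} of $x$ if $c\le n-1$ and $x_{r,c}$ is strictly larger than the term preceding it in~\eqref{eq:profile}. At a jump we have $d_{r,c}\ge1$.

\begin{lemma}\label{lem:count}
Let $x$ be a profile of size $m$. The number of order-preserving maps $P_N\to\{0,\dots,m\}$ with profile $x$ is
$$\kappa_N(x)\prod_{r,c}(d_{r,c}+1)^{N_{r,c}},\qquad\text{where}\quad
\kappa_N(x)=\prod_{(r,c)\text{ jump}}\left(1-\Big(\frac{d_{r,c}}{d_{r,c}+1}\Big)^{N_{r,c}}\right).$$
\end{lemma}

\begin{proof}
We claim that $f$ is order-preserving with profile $x$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $f(B_{r,c})\subseteq[x_{r,c-1},x_{r,c}]$ for every cell, and
\item $f$ takes the value $x_{r,c}$ on $B_{r,c}$ whenever $(r,c)$ is a jump.
\end{enumerate}
These conditions are necessary, by the definition of the profile of $f$ and the fact that $I_{r,c-1}$ lies below $B_{r,c}$ for $c\ge2$. Conversely, if they hold, induction along the list of cells gives $\max f(I_{r,c})=x_{r,c}$ for $c\le n-1$. The lower bounds in~(i) then say that $f$ is order-preserving. Conditions (i) and (ii) constrain each block separately, and the formula follows.
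\end{proof}

\subsection{The arrow encoding of a profile}\label{sec:encoding}

Let $S$ be a scheme, let $\beta=k\max_{r,c}|b_{r,c}|$, and let $L>2\beta+n$ be an integer. Set $X_{r,0}=0$ and, for each cell,
$$X_{r,c}=cL+b_{1,c}+b_{2,c}+\dots+b_{r-1,c},\qquad g_{r,c}=X_{r,c}-X_{r,c-1}.$$
Since $|X_{r,c}-cL|\le\beta$, we have $g_{r,c}\ge L-2\beta\ge1$.

\begin{definition}
A profile is {\em tight} if $d_{r,c}\in\{g_{r,c},g_{r,c}+1\}$ for every cell. Its {\em arrow encoding} is the array with an arrow in each cell where $d_{r,c}=g_{r,c}+1$.
\end{definition}

\begin{lemma}\label{lem:encoding}
The arrow encoding is a bijection from tight profiles to arrays that are valid for $S$. It satisfies $m(x)=nL+a_1(n)$.
\end{lemma}

\begin{proof}
The only possible preimage of an arrow array is given by $x_{r,c}=X_{r,c}+a_r(c)$, so we must determine when this is a profile. We have
$$x_{r+1,c}-x_{r,c}=b_{r,c}+a_{r+1}(c)-a_r(c).$$
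Thus $x_{r,n}$ is independent of $r$ if and only if the Matching condition holds, and its value is then $x_{1,n}=nL+a_1(n)$. The inequalities $x_{r,c}\le x_{r+1,c}$ in~\eqref{eq:profile} are equivalent to the Ballot condition. The remaining inequalities are $x_{k,c}\le x_{1,c+1}$ for $0\le c\le n-1$. These always hold, because
$$x_{k,c}\le cL+\beta+n<(c+1)L\le x_{1,c+1}.\qedhere$$
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first choose the block sizes so that the tight profiles dominate all others. The next lemma is stated in enough generality to apply to peaks as well.

\begin{lemma}\label{lem:concentration}
Fix a real number $\delta_{r,c}>0$ for each cell. For each array $N$ of positive integers, let
$$G_N(t)=\sum_{x}\kappa_N(x)\,t^{m(x)}\prod_{r,c}(d_{r,c}+\delta_{r,c})^{N_{r,c}},$$
summed over profiles of all sizes. Assume that $0\le\kappa_N(x)\le1$, and that $\kappa_N(x)\to1$ for each fixed $x$ as $\min N_{r,c}\to\infty$.

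Let $S$ be a scheme with positive weights, and let $L>2\beta+n$ be an integer. Then there is a scheme $S'$, with the same offsets as $S$ and with weights satisfying
\begin{equation}\label{eq:weights}
\frac{g_{r,c}}{g_{r,c}+1}\,u_{r,c}\le u'_{r,c}\le u_{r,c},
\end{equation}
and there is a sequence of triples $(N,\gamma,\eps)$, with $\gamma,\eps>0$, along which $\eps\sum N_{r,c}\to0$ and
$$\gamma\, G_N(\eps t)\longrightarrow t^{nL}Z_{S'}(t)$$
uniformly on compact subsets of $\CC$.
\end{lemma}

\begin{proof}
Let $\theta$ be a large real parameter. We first work with one cell and omit the subscripts $r,c$. Let $y=g+\delta>1$, and define
$$N=\left\lfloor\frac{\theta+\log u}{\log(1+1/y)}\right\rfloor,\qquad v=\Big(1+\frac1y\Big)^Ne^{-\theta},\qquad
w(d)=\Big(\frac{d+\delta}{y}\Big)^Ne^{-\theta(d-g)}\quad(d\ge0).$$
As $\theta\to\infty$, we have $N\to\infty$ and $N=O(\theta)$. Moreover, $\frac{g}{g+1}u\le\frac{y}{y+1}u\le v\le u$. From now on, $\theta$ tends to infinity along a sequence on which $v$ converges for every cell. We let $u'$ be the limit of $v$, so that~\eqref{eq:weights} holds.

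We have $w(g)=1$ and $w(g+1)=v$. The ratio $w(d+1)/w(d)=\big(1+\frac1{d+\delta}\big)^Ne^{-\theta}$ decreases with $d$. Therefore,
\begin{align*}
\frac{w(d+1)}{w(d)}&\le v\,\Big(1-\frac1{(y+1)^2}\Big)^N &&\text{for }d\ge g+1,\\
\frac{w(d)}{w(d+1)}&\le \frac1v\,\Big(1-\frac1{y^2}\Big)^N &&\text{for }0\le d\le g-1.
\end{align*}
Both bounds tend to $0$. Comparing with geometric series, we see that for each fixed $R\ge1$,
\begin{equation}\label{eq:tail}
\sum_{d\notin\{g,g+1\}}w(d)R^d\longrightarrow0\qquad\text{and}\qquad\sum_{d\ge0}w(d)R^d=O(1).
\end{equation}

Now we combine the cells. Let $\eps=e^{-k\theta}$ and $\gamma=\prod_{r,c}y_{r,c}^{-N_{r,c}}e^{\theta g_{r,c}}$. Then $\eps\sum N_{r,c}=O(\theta e^{-k\theta})\to0$. By~\eqref{eq:sumd}, we have $\eps^{m(x)}=\prod_{r,c}e^{-\theta d_{r,c}}$, and so
\begin{equation}\label{eq:expansion}
\gamma\,G_N(\eps t)=\sum_x\kappa_N(x)\,t^{m(x)}\prod_{r,c}w_{r,c}(d_{r,c}).
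\end{equation}
Suppose that $|t|\le R$. Then $|t|^{m(x)}\le\prod_{r,c}R^{d_{r,c}}$, again by~\eqref{eq:sumd}. Since a profile is determined by its increments, the total contribution to~\eqref{eq:expansion} of the profiles that are not tight has absolute value at most
$$\sum_{(r,c)}\ \Bigg(\sum_{d\notin\{g_{r,c},\,g_{r,c}+1\}}w_{r,c}(d)R^d\Bigg)\prod_{(r',c')\neq(r,c)}\ \sum_{d\ge0}w_{r',c'}(d)R^d.$$
This tends to $0$ by~\eqref{eq:tail}. By Lemma~\ref{lem:encoding}, the tight profiles correspond to the finitely many valid arrays $A$, and the term corresponding to $A$ tends to $(u')^A\,t^{nL+a_1(n)}$.
\end{proof}

\begin{proposition}\label{prop:scheme}
For every scheme $S$ with $n$ columns, $Z_S(t)$ is a scaling limit of $\U_n$.
\end{proposition}

\begin{proof}
The polynomial $Z_S$ has degree at most $n$, and its coefficients are continuous functions of the weights. By Lemma~\ref{lem:basic}(b), we may assume that all weights are positive.

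By Lemma~\ref{lem:count}, the series $G_N=E_{P_N}$ satisfy the hypotheses of Lemma~\ref{lem:concentration} with all $\delta_{r,c}=1$. Since $|P_N|=\sum N_{r,c}$, that lemma and Lemma~\ref{lem:basic}(a) show that $Z_{S'}$ is a scaling limit of $\U_n$, where $S'$ depends on $L$. As $L\to\infty$, every $g_{r,c}$ tends to infinity, so $Z_{S'}\to Z_S$ by~\eqref{eq:weights}. One more application of Lemma~\ref{lem:basic}(b) finishes the proof.
\end{proof}

It remains to design suitable schemes.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $k=3$ and $n=16$. Give weight $1$ to the first eight cells of row $2$ and to the last eight cells of rows $1$ and $3$, and weight $0$ to all other cells. Set $b_{1,8}=-3$, $b_{2,8}=5$ and $b_{1,16}=b_{2,16}=0$, and let all other offsets be $16$.

Consider an array of nonzero weight. The Matching condition says that the three rows have the same number $i$ of arrows. Since $a_1(8)=a_3(8)=0$ and $a_2(8)=i$, the Ballot condition says that $3\le i\le5$. Hence
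\begin{equation}\label{eq:example}
Z_S(t)=\sum_{i=3}^5\binom8i^3t^i=14^3\,t^3\,(64+125t+64t^2).
\end{equation}
This polynomial has a nonreal zero $t_0$, because $125<2\cdot64$. By Proposition~\ref{prop:scheme}, it is a limit of the form~\eqref{eq:limit} with $P_j\in\U_{16}$. Take a disk centered at $t_0$ that avoids the real axis. By Hurwitz's theorem, $W_{P_j}(\eps_jt)$ vanishes somewhere in this disk when $j$ is large. Since $\eps_j>0$, the polynomial $W_{P_j}$ has a nonreal zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
The implication (a)$\Rightarrow$(b) is trivial.

To prove (b)$\Rightarrow$(c), we use the known inequality $\Omega_P(m)^2\ge\Omega_P(m-1)\,\Omega_P(m+1)$, which holds for every poset and every $m\ge1$; see~\cite{Bre} and~\cite[Sec.~4]{CP}. Set $\Omega_P(m)=0$ for $m<0$. By Lemma~\ref{lem:basic}(a) and Cauchy's formula on the unit circle, $c_i$ is the limit as $j\to\infty$ of
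$$c_i^{(j)}=\gamma_j\,\eps_j^{m_j+i}\,\Omega_{P_j}(m_j+i).$$
In particular, $c_0$ and $c_d$ are positive, and $m_j\ge0$ for large $j$. For such $j$, the sequence $c^{(j)}_0,\dots,c^{(j)}_d$ is positive and log-concave, so all of its terms are at least $\min\{c^{(j)}_0,c^{(j)}_d\}$. Letting $j\to\infty$ gives~(c).

Finally, we prove (c)$\Rightarrow$(a). If $d=0$, the one-element poset suffices, so let $d\ge1$. Put $\rho=c_1/c_0$, and $q_j=c_{j-1}c_{j+1}/c_j^2\in(0,1]$ for $1\le j\le d-1$. Then $c_{i+1}/c_i=\rho q_1\cdots q_i$, and so
\begin{equation}\label{eq:kinks}
c_i=c_0\,\rho^i\prod_{j=1}^{d-1}q_j^{\max\{i,j\}-j}.
\end{equation}
The right-hand side is continuous in the $q_j$. By Lemma~\ref{lem:basic}(b), we may assume that $q_j<1$ for all~$j$.

For each integer $M\ge d$, we define a scheme $S_M$ with $k=2d+1$ rows and $n=6M$ columns. Split each row into three consecutive parts of $2M$ cells, and assign weights as follows.
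\begin{center}
\begin{tabular}{l|ccc}
 & first part & second part & third part\\ \hline
row $1$ & $0$ & $0$ & $\rho$\\
row $2j$, for $1\le j\le d$ & $0$ & $1$ & $0$\\
row $2j+1$, for $1\le j\le d-1$ & $q_j$ & $0$ & $1$\\
row $2d+1$ & $0$ & $0$ & $1$
\end{tabular}
\end{center}
Let $s_r=2M$ for $r\in\{3,5,\dots,2d-1\}$, and $s_r=M$ for the other rows. The offsets are
\begin{gather*}
b_{r,n}=s_r-s_{r+1}\quad(1\le r\le 2d),\qquad b_{1,4M}=-M,\qquad b_{2d,4M}=M+d,\\
b_{2j,2M}=-M-j\quad\text{and}\quad b_{2j,4M}=0\qquad(1\le j\le d-1),
\end{gather*}
and all the others equal $n$.

Consider an array of nonzero weight. The Matching condition says that there is an integer $i$ such that each row $r$ has $s_r+i$ arrows. For $1\le j\le d-1$, let $M+z_j$ be the number of arrows in the first part of row $2j+1$, so that its third part has $M+i-z_j$ arrows. The Ballot inequalities with offsets $b_{1,4M}$ and $b_{2d,4M}$ read $i\ge0$ and $i\le d$. Those with offsets $b_{2j,2M}$ and $b_{2j,4M}$ read $z_j\ge j$ and $z_j\ge i$. All the others are vacuous. It follows that
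$$Z_{S_M}(t)=\sum_{i=0}^d(\rho t)^{M+i}\binom{2M}{M+i}^{d+2}\ \prod_{j=1}^{d-1}\ \sum_{z\ge\max\{i,j\}}q_j^{M+z}\binom{2M}{M+z}\binom{2M}{M+i-z}.$$
For each fixed integer $z$, the ratio $\binom{2M}{M+z}/\binom{2M}{M}$ lies in $[0,1]$ and tends to $1$ as $M\to\infty$. Since $q_j<1$, dominated convergence gives
$$\frac{t^{-M}Z_{S_M}(t)}{(\rho q_1\cdots q_{d-1})^M\binom{2M}{M}^{3d}}\longrightarrow\sum_{i=0}^d(\rho t)^i\prod_{j=1}^{d-1}\frac{q_j^{\max\{i,j\}}}{1-q_j}.$$
This is coefficientwise convergence of polynomials of degree at most $d$, so it is uniform on compact sets. By~\eqref{eq:kinks}, the limit is a positive multiple of $F$. Statement~(a) now follows from Proposition~\ref{prop:scheme} and Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sector}]
Apply Theorem~\ref{thm:limits} to $F(t)=1+t+\dots+t^d$. Its zeros are the $(d+1)$st roots of unity other than $1$. By Hurwitz's theorem, each of them is a limit of zeros of $W_{P_j}(\eps_jt)$. Rescaling by $\eps_j$ does not change arguments, and $d$ is arbitrary, so~(a) follows.

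For~(b), take $d=2$ and $s=m_j+1$. Replacing each $h_i$ with $\gamma_j\eps_j^ih_i$ multiplies the determinant by the positive number $\gamma_j^3\eps_j^{3s}$. The resulting determinants converge to
$$\det\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}=-1.\qedhere$$
\end{proof}

\section{Other properties}\label{sec:other}

\subsection{Peak polynomials}

The role of order-preserving maps is now played by Stembridge's enriched $P$-partitions~\cite{Ste97}. For a naturally labeled poset, and after renaming the values, those with $m+1$ levels are the maps $f:P\to\{0,1,\dots,2m+1\}$ such that $v<w$ implies $f(v)\le f(w)$, with equality allowed only at odd values. Equivalently,
\begin{equation}\label{eq:enriched}
v<w\quad\Longrightarrow\quad f(w)\ge2\lfloor f(v)/2\rfloor+1.
\end{equation}
Let $\Omega'_P(m)$ be the number of these maps. In this notation, \cite[Thm.~4.1]{Ste97} states that
\begin{equation}\label{eq:Eprime}
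E'_P(t):=\sum_{m\ge0}\Omega'_P(m)\,t^m=\frac{2(1+t)^{|P|-1}}{(1-t)^{|P|+1}}\ V_P\!\left(\frac{4t}{(1+t)^2}\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
Group the maps $f$ on $P_N$ satisfying~\eqref{eq:enriched} by the profile $x$ of the order-preserving map $\lfloor f/2\rfloor$. As in the proof of Lemma~\ref{lem:count}, the maps with a given profile are characterized by the following conditions:
\begin{enumerate}[label=(\roman*)]
\item $f(B_{r,1})\subseteq[0,2x_{r,1}+1]$, and $f(B_{r,c})\subseteq[2x_{r,c-1}+1,2x_{r,c}+1]$ for $c\ge2$;
\item if $(r,c)$ is a jump, then $f$ takes at least one of the values $2x_{r,c}$ and $2x_{r,c}+1$ on $B_{r,c}$.
\end{enumerate}
The interval in~(i) contains $2(d_{r,c}+\delta_{r,c})$ integers, where $\delta_{r,1}=1$ and $\delta_{r,c}=1/2$ for $c\ge2$. Therefore, $2^{-|P_N|}E'_{P_N}(t)$ is a series $G_N(t)$ as in Lemma~\ref{lem:concentration}, with
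$$\kappa_N(x)=\prod_{(r,c)\text{ jump}}\left(1-\Big(\frac{d_{r,c}+\delta_{r,c}-1}{d_{r,c}+\delta_{r,c}}\Big)^{N_{r,c}}\right).$$

Take the scheme that gives~\eqref{eq:example}. By Hurwitz's theorem, its polynomial keeps a nonreal zero under small changes of the weights. Replace the zero weights with small positive ones, and choose $L$ large enough that $Z_{S'}$ has a nonreal zero $t_0$. By Lemma~\ref{lem:concentration} and Hurwitz's theorem, there are posets $P_j\in\U_{16}$, positive numbers $\eps_j\to0$ and points $t_j\to t_0$ with $E'_{P_j}(\eps_jt_j)=0$. By~\eqref{eq:Eprime}, the number $4\eps_jt_j/(1+\eps_jt_j)^2$ is a zero of $V_{P_j}$ for large $j$. Its argument tends to that of $t_0$, so it is eventually nonreal.
\end{proof}

\subsection{Posets of width two}\label{sec:width}

Let us explain why a search among posets of width two, as in~\cite{Ste07}, cannot produce an interval order. Suppose that $P$ is the union of two chains, and let $H$ be the bipartite graph of its incomparable pairs. By~\cite{AJ}, $W_P(t)$ is the non-nesting rook polynomial of the skew board whose cells are the edges of $H$. In other words, it counts by size the matchings of $H$ that do not contain two edges $\{v,w'\}$ and $\{v',w\}$ with $v<v'$ in one chain and $w<w'$ in the other.

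If $H$ has two such edges, transitivity forces $v,w$ to be incomparable, and likewise $v',w'$. These four elements then form a copy of $\twotwo$. Thus, for an interval order of width two, $W_P(t)$ counts all matchings of $H$, and it has only real zeros by the Heilmann--Lieb theorem~\cite{HL}.

\section{Further directions}\label{sec:open}

Our posets have very large antichains, and we have made no attempt to bound their size. In view of Section~\ref{sec:width}, it is natural to ask how much width is needed.

\begin{problem}
Find the smallest width of a unit interval order whose descent polynomial has a nonreal zero.
\end{problem}

The bound $16$ in Theorem~\ref{thm:counter} was chosen to make~\eqref{eq:example} easy to check.

\begin{problem}
Find the largest $n$ such that $W_P(t)$ has only real zeros for every $P\in\U_n$.
\end{problem}

Finally, Theorem~\ref{thm:limits} only describes $W_P(t)$ for $|t|$ much smaller than $1/|P|$. Conjecture~\ref{conj:brenti}, together with the absence of internal zeros, would imply that the theorem remains true when the condition $\eps_j|P_j|\to0$ is removed from Definition~\ref{def:limit}. We do not know how to prove this, even for unit interval orders.

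\end{document}
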